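# Minimality and Lefschetz theorems for Salvetti complexes without sweeping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delucchi and Settepanella construct a minimal model for the complement of a complexified real arrangement from a flag and a sweep of each member of the flag. We show that the flag alone suffices and that realizability is unnecessary. The Salvetti complex of every oriented matroid, every affine oriented matroid, and every open half-space of an affine oriented matroid has a minimal model whose skeleta are the generic sections. This follows from a Lefschetz theorem for arbitrary complexes of oriented matroids. We also prove that the homotopy type of a Salvetti complex depends only on the local oriented matroids. Minimality for oriented matroids has been asserted before, but the published argument rests on a statement that we disprove with four planes in ℝ³.

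## 1. Introduction

A space is *minimal* if it is homotopy equivalent to a CW complex with exactly b_k cells of dimension k for every k, where b_k is the k-th Betti number.

### 1.1 Previous results

Complements of complex hyperplane arrangements are minimal, by Dimca–Papadima [DP] and Randell [Ra]. For complexified real arrangements, Yoshinaga [Yo] indexed the cells by chambers using a generic flag. Salvetti–Settepanella [SS] obtained them from a discrete Morse function on the Salvetti complex.

The theorem we improve is the main minimality result of Delucchi–Settepanella [DS, Proposition 1]. Its input is:

- a real affine arrangement 𝒜;
- a flag (V_k) in general position such that V_k misses the bounded chambers of 𝒜 ∩ V_{k+1};
- for each k, a sweep of 𝒜 ∩ V_k by a pseudohyperplane.

It produces a minimal complex whose k-cells sit at the vertices of 𝒜 ∩ V_k. Later, Lofano–Paolini [LP] treated locally finite arrangements and Adiprasito [Ad] treated 2-arrangements. All these theorems concern realizable arrangements.

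For an arbitrary oriented matroid, the cohomology of the Salvetti complex is the Orlik–Solomon algebra ([GR], [BZ]; see [CL] for a recent proof). Minimality is asserted for oriented matroids in [De], and for affine oriented matroids in the last section of [dAD]. Both arguments depend on a statement about linear extensions of the poset of regions. **That statement is false** (Section 8). I know of no other proof of these two assertions.

### 1.2 Definitions

Let E be a finite set and X, Y ∈ {+,0,−}^E. Write z(X) for the zero set of X, and Sep(X,Y) = {e : X_e = −Y_e ≠ 0}. The composition X∘Y equals X off z(X) and Y on z(X). Write X ≤ Y if X∘Y = Y.

A *complex of oriented matroids*, or *COM* [BCK], is a nonempty set L ⊆ {+,0,−}^E of *covectors* such that for all X, Y ∈ L:

- X∘(−Y) ∈ L;
- (*elimination*) for each e ∈ Sep(X,Y) there is Z ∈ L with Z_e = 0 that agrees with X∘Y off Sep(X,Y).

We always assume that no coordinate vanishes identically on L. The main examples are the following.

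- An *oriented matroid* is a COM containing 0.
- If N is an oriented matroid, then {X ∈ N : X_g = +} is an *affine oriented matroid*. A nonempty set {X ∈ N : X_f = X_g = +} is an *open half-space* of it.
- A *realizable COM* L(𝒜,U) consists of the sign vectors of the points of an open convex set U with respect to a finite real affine arrangement 𝒜.

The *flats* of L are the sets z(X) with X ∈ L. They form a poset 𝓕(L) under inclusion. The *topes* are the covectors without zeros, and they form the set T(L).

For a flat F, the restriction L|_F is an oriented matroid, the *local oriented matroid* at F. Its rank is denoted ρ(F). The COM is *lopsided* if L|_F = {+,0,−}^F for all flats F. With μ the Möbius function of 𝓕(L), put

m(F) = |μ(∅,F)|,  w_k(L) = Σ_{ρ(F)=k} m(F).

The *Salvetti complex* Sal(L) is the regular CW complex with one cell (X,t) of dimension ρ(z(X)) for each X ∈ L and each t ∈ T(L)|_{z(X)}. The faces of (X,t) are the cells (X′, t|_{z(X′)}) with X′ ≥ X. For L = L(𝒜,U), it is homotopy equivalent to the set of points of the complexified complement whose real part lies in U ([Sa], [DDP]).

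A *sub-COM* of L is an upward closed subset that is itself a COM. A *flag* of L is a chain of sub-COMs

L_0 ⊆ L_1 ⊆ … ⊆ L_d = L

such that the flats of L_k are exactly the flats of L of rank at most k. We put L_k = L for k > d. For a real arrangement, any flag of affine subspaces V_k in general position gives a flag in this sense: let L_k consist of the faces that meet V_k.

### 1.3 Results

**Theorem 1 (minimality).**

(a) Let (L_k) be any flag of a COM L. There are a minimal CW complex W and a homotopy equivalence W → Sal(L) that restricts to a homotopy equivalence from the k-skeleton of W to Sal(L_k), for every k. The number of k-cells is w_k(L), which is the number of topes that first appear in L_k.

(b) Every oriented matroid, every affine oriented matroid, and every open half-space of an affine oriented matroid has a flag. Hence its Salvetti complex is minimal.

(c) The Salvetti complexes of all lopsided COMs and all realizable COMs are also minimal.

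**Theorem 2 (Lefschetz theorem).** Let K be any sub-COM of any COM L. Up to homotopy equivalence relative to Sal(K), the complex Sal(L) is obtained from Sal(K) by attaching cells. There is one cell, of dimension ρ(z(X)), for each (X,t) ∈ Sal(L) such that t is not the restriction of a tope of K. In particular:

(a) If every flat of L of rank at most k is a flat of K, then the pair (Sal(L), Sal(K)) is k-connected.

(b) If every flat F ∈ 𝓕(L)∖𝓕(K) is maximal in 𝓕(L), then the attached cells are exactly m(F) cells of dimension ρ(F) for each such F.

**Theorem 3 (local invariance).**

(a) Two COMs on E with the same flats and the same local oriented matroids have homotopy equivalent Salvetti complexes.

(b) Suppose two oriented matroids on E have the same signed circuits with at most k+1 elements. Then their minimal models from Theorem 1 have homotopy equivalent k-skeleta. In particular, their Salvetti complexes have isomorphic π_j for j < k.

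(c) If L is lopsided, then Sal(L) is homotopy equivalent to the union of the coordinate subtori (S¹)^F ⊆ (S¹)^E over all F ∈ 𝓕(L).

**Theorem 4 (twisted homology).** Let K be a sub-COM of an oriented matroid, for instance any nonempty intersection of open half-spaces. Then b_k(Sal(K)) = w_k(K). For every local system 𝒱 of q-dimensional vector spaces on Sal(K), the homology H_*(Sal(K); 𝒱) is computed by a chain complex whose k-th term has dimension q·b_k(Sal(K)).

Theorem 1 removes all three hypotheses of [DS]: realizability, the condition on bounded chambers, and the sweeps. It proves the assertions of [De] and [dAD], identifies the skeleta with generic sections, and covers classes that those assertions do not.

To my knowledge Theorems 2–4 are new. Theorem 3 appears to be new even for real arrangements, although there are related results on π_1 due to Cordovil [Co]. Part (c) extends Hattori's theorem [Ha] on generic arrangements. It is conjectured in [BCK] that every COM arises as in Theorem 4.

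There are two limitations. We construct homotopy equivalences, not an acyclic matching on Sal(L). We also do not prove minimality for all COMs.

The method is to exchange real and imaginary parts. Symmetric models for a single oriented matroid appear in [BZ] and [DF], and contractibility of cones is used in a similar way in [DDP]. Our new step is to take the real and imaginary parts in two *different* COMs.

## 2. Preliminaries

We identify a poset with its order complex, and a regular CW complex with its face poset. We use three standard facts.

**(F1)** A COM L is closed under composition, since X∘Y = X∘(−(X∘(−Y))). Hence intersections of flats are flats. Directly from the axioms, the following are COMs:

- the restriction L|_A, for any A ⊆ E; its flats are the sets F∩A with F ∈ 𝓕(L), and its set of topes is T(L)|_A;
- the contraction {X|_{E∖G} : X ∈ L, z(X) ⊇ G}, for a flat G;
- the *cone* L_t = {X ∈ L : X|_A = t}, for t ∈ T(L)|_A.

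**(F2)** Every COM is a contractible poset [BCK, Proposition 15].

**(F3)** If z(X) = F, restriction is a poset isomorphism L_{≥X} → L|_F. The flats contained in F form the geometric lattice of L|_F, so ρ(F) and m(F) depend only on the poset of flats below F. The nonzero covectors of an oriented matroid of rank r form an (r−1)-sphere [BLSWZ, §4.3]. Thus L with its order reversed is the face poset of a regular CW complex in which X has dimension ρ(z(X)).

**Lemma 5.** If K is a sub-COM of L, then 𝓕(K) is an order ideal of 𝓕(L), and K|_F = L|_F for all F ∈ 𝓕(K).

*Proof.* Take X ∈ K with z(X) = F, and any Y ∈ L. Then X∘Y ≥ X, so X∘Y ∈ K. Its restriction to F is Y|_F. If z(Y) ⊆ F, its zero set is z(Y). ∎

The next lemma is Zaslavsky's count of chambers, with its usual proof.

**Lemma 6.** Let n_F be the number of covectors of L with zero set F. For every flat G,

Σ_{F⊇G} (−1)^{ρ(F)} n_F = (−1)^{ρ(G)}.  (1)

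Consequently,

|T(L)| = Σ_{G∈𝓕(L)} m(G).  (2)

*Proof.* By (F3), the contraction at G is a cell complex with n_F cells of dimension ρ(F) − ρ(G) for each F ⊇ G. By (F2) its Euler characteristic is 1. This gives (1).

Multiply (1) by μ(∅,G) and sum over G. The left side becomes n_∅ = |T(L)|. The right side becomes Σ m(G), since the Möbius function of a geometric lattice alternates in sign. ∎

The following lower bound uses Brieskorn's classical retraction argument.

**Lemma 7.** For every COM L, we have b_k(Sal(L)) ≥ w_k(L).

*Proof.* For each flat F of rank k, fix X^F ∈ L with zero set F. Define order-preserving maps

i_F : Sal(L|_F) → Sal(L),  r_F : Sal(L) → Sal(L|_F).

The map i_F sends (Y,t) to (Ỹ,t), where Ỹ equals Y on F and X^F off F. The map r_F sends (X,t) to (X|_F, t|_{z(X)∩F}). Clearly r_F i_F is the identity.

Let G ≠ F be another flat of rank k. Every cell in the image of r_G i_F has its zero set inside F∩G, and so has dimension less than k. Thus r_G i_F vanishes on H_k. It follows that ⊕_F H_k(Sal(L|_F); ℚ) injects into H_k(Sal(L); ℚ).

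By the Orlik–Solomon description of the cohomology for oriented matroids ([GR], [BZ, §7]), the summand indexed by F has dimension m(F). ∎

## 3. The exchange lemma and the Lefschetz theorem

Let L and K be any two COMs on E. Define the *mixed Salvetti complex*

S(L,K) = {(X,t) : X ∈ L, t ∈ T(K)|_{z(X)}},

where (X′,t′) ≤ (X,t) means that X′ ≥ X and t′ = t|_{z(X′)}. The elements below (X,t) form a copy of L_{≥X} with reversed order. By (F3), S(L,K) is a regular CW complex in which (X,t) has dimension ρ(z(X)), the rank being taken in L. Note that S(L,L) = Sal(L).

Also define

Z(L,K) = {(X,Y) ∈ L×K : z(X) ∩ z(Y) = ∅},

where (X′,Y′) ≤ (X,Y) means that X′ ≥ X and Y′ ≥ Y.

**Lemma 8 (exchange).** The maps

p : Z(L,K) → S(L,K),  p(X,Y) = (X, Y|_{z(X)}),

p′ : Z(L,K) → S(K,L),  p′(X,Y) = (Y, X|_{z(Y)})

are homotopy equivalences. In particular, S(L,K) ≃ S(K,L).

*Proof.* By symmetry it suffices to treat p. The vector Y has no zero on z(X). So it agrees there with the tope Y∘T, for any T ∈ T(K), and p is well defined. For the same reason, every Y′ ≥ Y agrees with Y on z(X). Hence p preserves order.

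By Quillen's fibre theorem [Bj, Theorem 10.5], it suffices to show that for each (X,t) ∈ S(L,K) the poset

Q = p⁻¹(S(L,K)_{≥(X,t)}) = {(X′,Y) ∈ Z(L,K) : X′ ≤ X, Y|_{z(X)} = t}

is contractible.

Since t has no zeros, the rule (X′,Y) ↦ (X,Y) maps Q to itself. This map preserves order and lies pointwise below the identity. So Q is homotopy equivalent to its image [Bj, Corollary 10.12]. The image is {X} × K_t, a copy of the cone K_t with reversed order. It is contractible by (F1) and (F2). ∎

**Proof of Theorem 2.** By Lemma 5, S(K,L) = S(K,K) = Sal(K). Since T(K) ⊆ T(L), the complex S(L,K) is also a subcomplex of Sal(L). The maps p and p′ give maps of CW pairs

(Sal(L), S(L,K)) ← (Z(L,L), Z(L,K)) → (Sal(L), Sal(K)).

By Lemma 8, both maps are homotopy equivalences on the total spaces and on the subspaces. Hence they are homotopy equivalences of pairs. We obtain a homotopy equivalence of pairs

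u : (Sal(L), S(L,K)) → (Sal(L), Sal(K)).

Glue Sal(L) to Sal(K) along the restriction u : S(L,K) → Sal(K). By the gluing lemma, u and the inclusion of Sal(K) define a homotopy equivalence from the resulting space to Sal(L), relative to Sal(K). That space is Sal(K) with one cell attached for each cell of Sal(L) outside S(L,K). These are exactly the cells in the statement.

(a) If z(X) ∈ 𝓕(K), then T(K)|_{z(X)} = T(L)|_{z(X)} by Lemma 5, so X contributes no cell. Thus all attached cells have dimension greater than k.

(b) Let F ∈ 𝓕(L)∖𝓕(K). Only one covector has zero set F, because elimination between two of them would produce a larger flat. So F contributes |T(L|_F)| − |T(K|_F)| cells.

The flats of L|_F are all the flats contained in F. The flats of K|_F are exactly those properly contained in F. Indeed, these are not maximal and so belong to 𝓕(K), while no flat of K contains F, by Lemma 5. By (2), the difference is m(F). ∎

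## 4. Existence of flags

We use lexicographic extensions [BLSWZ, Propositions 7.1.4 and 7.2.4]. Let N be an oriented matroid of rank r ≥ 1. Choose an ordering e_1, …, e_n of E and signs α_i ∈ {+,−}. For a cocircuit C, put σ(C) = α_i C_{e_i}, where i is the first index with C_{e_i} ≠ 0. Then there is an oriented matroid N̂ of rank r on E ⊔ {h} such that N̂|_E = N and Ĉ = (C, σ(C)) ∈ N̂ for every cocircuit C of N.

**Proof of Theorem 1(b).** It suffices to treat

L = {X ∈ N : X_f = X_g = +},

where f = g is allowed. An oriented matroid M is covered by taking N = M × {+,0,−} and letting f = g be the new coordinate.

We use induction on the rank r of N. If r = 1, then L is a single tope. Let r ≥ 2. Order E starting with g, followed by f if f ≠ g. Give g the sign +, and give f the sign − if f ≠ g. Choose the other signs arbitrarily, form N̂, and put

N′ = {X : (X,0) ∈ N̂},  K = {X ∈ N′ : X_f = X_g = +} ⊆ L.

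Any subset of E of rank less than r lies in the zero set of a cocircuit C, and σ(C) ≠ 0. So h lies in the closure of no such subset. In particular, N′ is a loopless oriented matroid of rank r−1.

The flats of L have rank at most r−1. It therefore suffices to prove that K is a sub-COM of L whose flats are the flats of L of rank at most r−2. A flag of K, given by induction, then extends to a flag of L.

*Step 1: K is upward closed in L.* Let X ∈ K and X ≤ Y ∈ L, and put F = z(X). Choose a cocircuit C of N that vanishes on F, and a lift Ŷ ∈ N̂ of Y. There is R ∈ N̂ with R_h = 0 and R|_F = Y|_F. Indeed, take R = Ŷ if Ŷ_h = 0, and otherwise eliminate h between Ŷ and one of ±Ĉ. Then (X,0)∘R = (Y,0), so Y ∈ K.

*Step 2: K has no flat of rank r−1.* Suppose X ∈ K and z(X) has rank r−1. Then z(X) ∪ {h} has rank r. This forces X = 0, contradicting X_g = +.

*Step 3: every flat F of L of rank at most r−2 is a flat of K.* We first find cocircuits C and D of N that vanish on F, are nonnegative on f and g, and satisfy σ(C) = −σ(D). Write cl for closure in the matroid of N.

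- Suppose f ∉ cl(F∪{g}). Since g ∉ F, the exchange property gives g ∉ cl(F∪{f}). Choose C vanishing on F∪{g} with C_f = +. Choose D vanishing on F∪{f} with D_g = +. Then σ(C) = − and σ(D) = +.
- Suppose f ∈ cl(F∪{g}). The set F∪{g} has rank at most r−1. Choose a cocircuit C vanishing on it, and hence on f, and put D = −C.

Take X ∈ L with z(X) = F, and a lift X̂ ∈ N̂. The covectors Ĉ∘X̂ and D̂∘X̂ vanish on F, are positive on f and g, and have opposite signs at h. Eliminating h gives a covector of K that vanishes on F.

In particular K is nonempty, since F = ∅ is allowed. So K is a COM by (F1), and a sub-COM of L by Step 1. Finally, F is contained in a flat of K, so F ∈ 𝓕(K) by Lemma 5. ∎

## 5. Minimality

We use a standard consequence of the gluing lemma and cellular approximation. Let W → A be a homotopy equivalence from a finite CW complex, and let B be obtained from A by attaching finitely many cells. Then the map extends to a homotopy equivalence W′ → B, where W′ is a CW complex obtained from W by adding cells of the same dimensions.

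**Proof of Theorem 1(a).** The only flat of L_0 is ∅. By (2), L_0 is a single tope, so Sal(L_0) is a point.

For k ≥ 1, the flats of L_k that are missing from L_{k−1} are those of rank k. They are maximal in 𝓕(L_k). By Theorem 2(b), Sal(L_k) is obtained from Sal(L_{k−1}), up to relative homotopy equivalence, by attaching w_k(L) cells of dimension k.

Inductively we obtain a CW complex W with w_k(L) cells of dimension k, and compatible homotopy equivalences from its k-skeleta to the complexes Sal(L_k). Hence b_k(Sal(L)) ≤ w_k(L). Lemma 7 gives equality, so W is minimal.

Finally, (2) gives |T(L_k)| − |T(L_{k−1})| = w_k(L). ∎

**Proof of Theorem 1(c).** The lopsided case follows from Theorem 3(c), proved in the next section. Indeed, give each circle one vertex and one edge. A union of coordinate subtori is then a CW complex whose cellular boundary maps vanish.

Now let L = L(𝒜,U). Choose a bounded open polytope P = {ℓ_1 > 0, …, ℓ_n > 0} ⊆ U that meets every face meeting U. Then L = L(𝒜,P). The function ψ_0 = −Σ log ℓ_i is smooth and strictly convex on P, and it tends to infinity at the boundary.

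For a flat F, let H_F be the corresponding affine subspace. For a linear function c, let s_F be the minimum of ψ = ψ_0 + c on H_F ∩ P.

Suppose F ⊊ G and s_F = s_G. Then the minimum on H_F ∩ P is attained at a point x ∈ H_G ∩ P. So c agrees with −dψ_0(x) on the direction space of H_F. Since dim H_G < dim H_F, the functions c with this property form a null set. We may therefore choose c so that

s_F < s_G whenever F ⊊ G.

For s > s_∅, the set {ψ < s} is open, convex and nonempty. It defines a sub-COM of L whose flats are the F with s_F < s. For s just above s_∅ this sub-COM is a single tope, and for large s it is L.

The flats that appear when s passes a given value are maximal among the flats then present. By Theorem 2(b), Sal(L) is homotopy equivalent to a CW complex with m(F) cells of dimension ρ(F) for each flat F. This complex is minimal by Lemma 7. ∎

## 6. Local invariance

**Proof of Theorem 3.** (a) Let L and L′ be the two COMs. The hypothesis gives S(L,L) = S(L,L′) and S(L′,L) = S(L′,L′). By Lemma 8,

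Sal(L) = S(L,L′) ≃ S(L′,L) = Sal(L′).

(b) Call the oriented matroids M and M′. The circuits with at most k+1 elements determine the independent sets with at most k+1 elements. These determine the flats of rank at most k. Every circuit inside such a flat has at most k+1 elements, so the restrictions of M and M′ to the flat agree.

Hence, for any flags of M and M′, the COMs M_k and M′_k satisfy the hypothesis of (a). Thus Sal(M_k) ≃ Sal(M′_k). By Theorem 1(a), these spaces are homotopy equivalent to the two k-skeleta.

(c) Since L is lopsided, Δ = 𝓕(L) is closed under taking subsets. Put ν(X) = {e : X_e ≠ +} and

L′ = {X ∈ {+,0,−}^E : ν(X) ∈ Δ}.

We check that L′ is a COM. The first axiom holds because ν(X∘(−Y)) ⊆ ν(X).

For elimination at e ∈ Sep(X,Y), define Z to be 0 at e, to be + on the rest of Sep(X,Y), and to equal X∘Y elsewhere. Then ν(Z) ⊆ (ν(X) ∩ ν(Y)) ∪ {e}. One of X and Y is negative at e, so ν(Z) is contained in ν(X) or in ν(Y). Hence Z ∈ L′.

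The flats of L′ are the members of Δ, and L′|_F = {+,0,−}^F for F ∈ Δ. By (a), Sal(L) ≃ Sal(L′).

Subdivide S¹ into two vertices + and − and two edges (0,+) and (0,−). Then Sal(L′) is the subcomplex of (S¹)^E consisting of the product cells whose set of coordinates different from the vertex + belongs to Δ. This is the stated union of subtori. ∎

## 7. Twisted homology

**Proof of Theorem 4.** Let K be a sub-COM of an oriented matroid M, and let (M_k) be a flag of M. Put Y_k = S(K,M_k) and Y_{−1} = ∅. These subcomplexes filter S(K,M) = Sal(K).

We claim that H_j(Y_k, Y_{k−1}; 𝒱) = 0 for j ≠ k.

If a flat F has rank less than k, then M_{k−1}|_F = M_k|_F by Lemma 5. So all cells of Y_k outside Y_{k−1} have dimension at least k. This proves the claim for j < k.

By Lemma 8, Y_k is homotopy equivalent to S(M_k,K), which has dimension at most k. Likewise Y_{k−1} is homotopy equivalent to a complex of dimension at most k−1. The long exact sequence of the pair proves the claim for j > k.

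As in the construction of cellular homology, the spaces C_k = H_k(Y_k, Y_{k−1}; 𝒱) therefore form a chain complex that computes H_*(Sal(K); 𝒱). Moreover,

(−1)^k dim C_k = q·(χ(Y_k) − χ(Y_{k−1})).

For F ∈ 𝓕(K), the flats of M_k|_F are the flats G ⊆ F of rank at most k. Let n_F count the covectors of K with zero set F. Applying (2) to M_k|_F and then (1) to K gives

χ(Y_k) = Σ_{F∈𝓕(K)} (−1)^{ρ(F)} n_F Σ_{G⊆F, ρ(G)≤k} m(G) = Σ_{G∈𝓕(K), ρ(G)≤k} (−1)^{ρ(G)} m(G).

Hence dim C_k = q·w_k(K). Taking 𝒱 = ℚ gives b_k(Sal(K)) ≤ w_k(K), and Lemma 7 gives equality. ∎

## 8. The gap in the earlier argument

Fix a total order on the topes. For a tope C, put

J(C) = {F ∈ 𝓕(L) : F ∩ Sep(C,C′) ≠ ∅ for every tope C′ preceding C}.

The constructions of [De] and [LP] partition the Salvetti complex into the pieces

N(C) = {(X, C|_{z(X)}) : z(X) ∈ J(C)}

and find a matching with one critical cell on each piece. For this they need J(C) to have a least element.

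It is stated in [De] that this holds for every central arrangement and every linear extension of its poset of regions. The statement is cited as Theorem 4.15 of [De] in [LP], and as Theorem 4.13 in [dAD].

**Proposition 9.** Consider the four planes in ℝ³ defined by the forms x, y, z and h = x+y+z, with the positive orthant as base chamber. For every linear extension of the poset of regions, some J(C) has no least element.

*Proof.* Identify a chamber with the set of forms that are negative on it. The poset of regions is then ordered by inclusion. The chambers containing h are the sets {h} ∪ A with ∅ ≠ A ⊆ {x,y,z}. In a linear extension, the first two of these must be {h,a} and then C = {h,b}, for some distinct a, b ∈ {x,y,z}.

Every chamber preceding C, other than {h,a}, is separated from C by h. The chamber {h,a} is separated from C by exactly a and b. So the rank-two flats {h,a} and {h,b} both lie in J(C). A flat contained in both is contained in {h}. It does not separate C from the chamber {h,a}, so it is not in J(C). ∎

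This does not affect minimality of real arrangements, which has the independent proofs cited in Section 1.1. For affine oriented matroids, however, no choice of order can repair the method. The following is essentially the observation of Knauer–Marc [KM] that some affine oriented matroids have no corners.

**Proposition 10.** There is an affine oriented matroid such that, for every total order on its topes, the last tope C has J(C) = ∅.

*Proof.* There is a uniform oriented matroid N of rank 4 with an element g that is not a wall of any simplicial tope ([RG]; see also [BR]). Let L = {X ∈ N : X_g = +}.

Suppose that C is last and F ∈ J(C). Then |F| ≤ 3, and C is the only tope of L with restriction C|_F. Hence every wall of C in N belongs to F ∪ {g}. A tope in rank 4 has at least four walls. So C is simplicial and g is one of its walls, a contradiction. ∎

Theorem 1 applies to this example, since it uses no order on the topes or on the vertices.
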